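# Estimable parameters and optimal rates of estimation for critical multi-type Galton–Watson processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which parameters of a critical positively regular $p$-type Galton–Watson process with immigration can be consistently estimated from one trajectory. In the recurrent case, the offspring and immigration laws can be recovered completely. In the transient aperiodic case, the estimable parameters are exactly the offspring mean matrix, the $p$ offspring covariance matrices, one weighted average of the $p$ third moment tensors, and the immigration mean. For these we construct estimators with rates $n$, $n^{1/2}$ and $(\log n)^{1/2}$, and we prove that the rates are optimal. We also obtain an equivalence–singularity dichotomy covering the subcritical, critical and supercritical cases. We assume fourth moments for the offspring and second moments for the immigration, and neither exponent can be lowered.

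## 1. Introduction

Statistical results for critical Galton–Watson processes with immigration and several types have concerned particular estimators in particular models. Ispány, Körmendi and Pap [4] found the limit laws of the conditional least squares estimators for doubly symmetric 2-type processes, as a first step towards a multi-type theory. Körmendi and Pap [7] treated general positively regular 2-type processes, and Barczy, Ispány and Pap [2] treated unstable INAR(2) models. These papers deal with means and assume eighth moments. Here we answer, for any number of types, the question that precedes the choice of an estimator: which parameters can be estimated from the generation sizes, and how fast?

We first review the single-type case. A critical process with offspring variance $\sigma^2$ and immigration mean $b$ is transient if $2b>\sigma^2$ and recurrent otherwise; see Pakes [12] and Wei and Winnicki [14]. In the transient case, the weighted least squares estimator of Wei and Winnicki [15] satisfies
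$$\sqrt{\log n}\,(\widehat b_n-b)\xrightarrow{\mathcal D}\mathcal N\big(0,\sigma^2(b-\sigma^2/2)\big).$$
Lu [9] recently found the limit laws in the recurrent case.

Winnicki [16] studied estimators of the two variances. He found that his estimator of the immigration variance is inconsistent in the transient case, and he proved a non-existence theorem for consistent estimators in the critical case. For supercritical processes, non-existence theorems are due to Lockhart [8] and, with immigration, to Wei and Winnicki [15]. These single-type theorems are the closest predecessors of our negative results. We know of no earlier exact description of the estimable parameters in the critical case.

Theorem 3.1 gives such a description. Its main ingredient is a bound for the Hellinger distance between two transition laws. A comparison in total variation would not suffice. In a population of size $N$, changing the immigration variance moves the transition law by order $1/N$, and the sum of these quantities diverges along a critical trajectory. The sum of their squares converges in the transient case.

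Section 2 introduces the model, and Section 3 states the main results. Section 4 reduces them to auxiliary theorems, and Sections 5–7 contain the remaining proofs. Appendix A provides moment estimates, and Appendix B compares the laws of two Markov chains.

## 2. Preliminaries on multi-type Galton–Watson models with immigration

Let $X_0=0$ and
$$X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-1,i}}\xi_{k,j,i}+\varepsilon_k,\qquad k\in\mathbb N .$$
The random vectors $\xi_{k,j,i}$ and $\varepsilon_k$ are independent, with laws $\mu_i$ and $\nu$ on $\mathbb Z_+^p$. Those belonging to generations up to $k$ generate $\mathcal F_k$. The unknown parameter is $\theta=(\mu_1,\dots,\mu_p,\nu)$, and the transition law from $x$ is
$$Q_x=\mu_1^{*x_1}*\dots*\mu_p^{*x_p}*\nu .$$
We write $P_\theta$ for the law of the trajectory and $P_\theta^n$ for that of $(X_1,\dots,X_n)$.

Let $m_i$, $V_i$ and $K_i$ be the mean, covariance matrix and third central moment tensor of $\mu_i$. Let $m$ be the matrix with columns $m_i$, and let $b$ be the mean of $\nu$. Put $V(x)=\sum_ix_iV_i$ and $K(x)=\sum_ix_iK_i$. Primes refer to a second parameter $\theta'$. We use the $\ell^1$ norm $|\cdot|$, the unit vectors $e_i$, and $\mathbf 1=(1,\dots,1)^\top$.

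To include lattice laws, fix a subgroup $L\subset\mathbb Z^p$ and an integer matrix $a$ with columns $a_1,\dots,a_p$. We assume that no proper $a$-invariant subspace of $\mathbb R^p$ contains $L$. Let $\Theta$ consist of all $\theta$ with the following properties.

**(C1)** Each $\mu_i$ has a finite fourth moment, $\nu$ has a finite second moment, $b\ne0$, and some power of $m$ has positive entries.

**(C2)** Each $\mu_i$ is concentrated on $a_i+L$, and the differences of pairs of atoms of the same $\mu_i$, $i=1,\dots,p$, together generate $L$.

The main example is the *aperiodic case* $L=\mathbb Z^p$, in which $a$ plays no role. In general, the coset of $\varepsilon_k$ modulo $L$ is observable, being that of $X_k-aX_{k-1}$. For $S\in\mathbb Z^p/L$ put $b(S)=\int_Sy\,\nu(dy)$.

Let $\varrho$ be the spectral radius of $m$. Let $u$ and $v$ be its right and left Perron vectors, with $|u|=\langle u,v\rangle=1$. Put
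$$\bar V=V(u),\quad \bar K=K(u),\quad \sigma^2=\langle\bar Vv,v\rangle,\quad \beta=\langle v,b\rangle,\quad \tau=2\beta/\sigma^2 .$$
The span of $L$ is the range of $\bar V$ and contains the columns of $m-a$. Hence no proper $m$-invariant subspace contains $L$, and
$$\sum_{j=0}^{p-1}m^j\bar V(m^j)^\top\quad\text{is positive definite.}\tag{2.1}$$
In particular, $\sigma^2>0$. We split $\Theta$ into
$$\Theta_{\rm rec}=\{\varrho<1\}\cup\{\varrho=1,\ \tau\le1\},\qquad \Theta_{\rm tr}=\{\varrho=1,\ \tau>1\},\qquad \Theta_{\rm sup}=\{\varrho>1\}.$$

As in [4], we separate the Perron direction from the others. Put $\Pi=I_p-u\mathbf 1^\top$, $A=\Pi m$, and
$$N_k=|X_k|\vee1,\qquad w_k=\frac{X_k}{N_k},\qquad Y_k=\frac{\Pi X_k}{\sqrt{N_k}},\qquad r_k=\frac{X_k-mX_{k-1}}{\sqrt{N_{k-1}}}.$$
Then $w_k=u+Y_k/\sqrt{N_k}$ when $X_k\ne0$, and
$$\Pi X_k=A\,\Pi X_{k-1}+\sqrt{N_{k-1}}\,\Pi r_k .\tag{2.2}$$
Since $A^j=\Pi(m^j-\varrho^juv^\top)$ for $j\ge1$, the spectral radius of $A$ is less than $\varrho$. If $\varrho=1$, then by (2.1) the matrix
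$$\Sigma=\sum_{j\ge0}A^j\Pi\bar V\Pi^\top(A^j)^\top$$
has range $\mathbf 1^\perp$. We denote its Moore–Penrose inverse by $\Sigma^+$.

Throughout, $h$ denotes a nonnegative, non-increasing, summable function on $\mathbb N$. Like the positive constants $c$ and $C$, it may depend on $\theta,\theta'$ and change from line to line. Such functions arise from
$$\omega_N(y)=\min\{y^3N^{-3/2},\,yN^{-1/2}\},\qquad \sum_{N\ge1}\omega_N(y)\le Cy^2,\qquad y\ge0.\tag{2.3}$$

## 3. Main results

Let $\mathcal I(\theta)$ consist of the label of the class containing $\theta$, together with the following data.

| Class | Data |
|---|---|
| $\Theta_{\rm rec}$ | $\mu_1,\dots,\mu_p,\ \nu$ |
| $\Theta_{\rm tr}$ | $m,\ \bar V,\ V_1,\dots,V_p,\ \bar K,\ (\nu(S),b(S))_{S\in\mathbb Z^p/L}$ |
| $\Theta_{\rm sup}$ | $m,\ \bar V,\ (\nu(S))_{S\in\mathbb Z^p/L}$ |

In the aperiodic case, the last two rows reduce to $(m,V_1,\dots,V_p,\bar K,b)$ and $(m,\bar V)$.

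Consistency means convergence in $P_\theta$-probability for every $\theta$ in the given set. For $\mathcal I$ it is understood coordinatewise. The coordinates of a law are the values of its generating function on $(0,1)^p$.

**Theorem 3.1.** *Let $\theta,\theta'\in\Theta$.*

1. *If $\mathcal I(\theta)\ne\mathcal I(\theta')$, then $P_\theta\perp P_{\theta'}$.*
2. *If $\mathcal I(\theta)=\mathcal I(\theta')$, and each law in $\theta$ is absolutely continuous with respect to the corresponding law in $\theta'$, then $P_\theta\ll P_{\theta'}$.*
3. *The parameter $\mathcal I$ has a consistent estimator on $\Theta_{\rm rec}\cup\Theta_{\rm tr}$. Conversely, a functional with values in a metric space that has a consistent estimator on one of the three classes is a function of $\mathcal I$ on that class.*

Thus two models with the same supports have either equivalent or singular laws.

For the transient case we use weighted estimators in the spirit of [13, 15, 16]. Sums without limits run over $k=1,\dots,n$, and an estimator is set to zero if its design matrix is singular. Put $\Lambda_n=\sum N_{k-1}^{-1}$ and
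$$\widehat m=\Big(\sum X_kw_{k-1}^\top\Big)\Big(\sum X_{k-1}w_{k-1}^\top\Big)^{-1},\qquad \widehat r_k=\frac{X_k-\widehat mX_{k-1}}{\sqrt{N_{k-1}}},$$
$$\widehat V=\frac1n\sum\widehat r_k\widehat r_k^\top,\qquad \widehat b=\frac1{\Lambda_n}\sum\frac{\widehat r_k}{\sqrt{N_{k-1}}},\qquad \widehat K=\frac1{\Lambda_n}\sum\frac{\mathrm{He}(\widehat r_k,\widehat V)}{\sqrt{N_{k-1}}},$$
where $\mathrm{He}(r,B)_{ijl}=r_ir_jr_l-r_iB_{jl}-r_jB_{il}-r_lB_{ij}$.

Let $\widehat V_1,\dots,\widehat V_p$ be the coefficients in the entrywise least squares regression of $\widehat r_k\widehat r_k^\top$ on $w_{k-1,1},\dots,w_{k-1,p}$. Let $\widehat\varrho$ be the spectral radius of $\widehat m$. Let $\widehat\nu(S)$ be the relative frequency of the events $\{X_k-aX_{k-1}\in S\}$, and define $\widehat b(S)$ by inserting their indicators in the numerator of $\widehat b$.

**Theorem 3.2.** *Let $\theta\in\Theta_{\rm tr}$. Then*

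- *$(\widehat m-m)u$ and $\widehat\varrho-1$ are $O_P(n^{-1})$;*
- *$\widehat m-m$, $\widehat V-\bar V$ and $\widehat\nu(S)-\nu(S)$ are $O_P(n^{-1/2})$;*
- *$\widehat b(S)-b(S)$ is $O_P((\log n)^{-1/2})$.*

*Moreover, with $\kappa=\beta-\sigma^2/2$,*
$$\sqrt{\log n}\,\Big(\widehat b-b,\ (\widehat V_i-V_i)_{i\le p},\ \widehat K-\bar K\Big)\xrightarrow{\mathcal D}\mathcal N\big(0,\kappa\operatorname{Cov}\Psi(G,Y)\big).\tag{3.1}$$
*Here $G\sim\mathcal N(0,\bar V)$ and $Y\sim\mathcal N(0,\Sigma)$ are independent, and*
$$\Psi(r,y)=\Big(r,\ \big(\langle y,\Sigma^+(e_i-u)\rangle(rr^\top-\bar V)\big)_{i\le p},\ \mathrm{He}(r,\bar V)\Big).$$

Write $\theta_s=(1-s)\theta+s\theta'$ for the componentwise mixture, which again belongs to $\Theta$.

**Theorem 3.3.** *Let $\theta\in\Theta_{\rm tr}$ and $\theta'\in\Theta$, with $\nu'(S)=\nu(S)$ for all $S$. Put*
$$\delta_n=\begin{cases}(\log n)^{-1/2}&\text{if } m'=m\text{ and }\bar V'=\bar V,\\ n^{-1/2}&\text{in the other cases with }m'u=u,\\ n^{-1}&\text{if } m'u\ne u.\end{cases}$$
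*If $0\le s_n=o(\delta_n)$, then the total variation distance between $P_\theta^n$ and $P^n_{\theta_{s_n}}$ tends to $0$.*

*Consequently, let $\Phi$ be a real functional with $|\Phi(\theta_s)-\Phi(\theta)|\ge cs$ for small $s$. For all estimators $\Phi_n$ and all $0<\eta_n=o(\delta_n)$,*
$$\liminf_{n\to\infty}\ \sup_{0\le s\le\delta_n}P_{\theta_s}\big(|\Phi_n-\Phi(\theta_s)|>\eta_n\big)\ge\tfrac12 .$$

If $L=\mathbb Z^p$ and the laws have full support, their moments of orders one to three can be perturbed freely. So none of the three rates in Theorem 3.2 can be improved.

**Proposition 3.4.** *Part 2 of Theorem 3.1 fails, already for $p=1$, if either moment exponent in (C1) is replaced by a smaller one.*

**Remark 3.5.** For a transient critical aperiodic process with one type, exactly the first three offspring moments and the immigration mean are estimable. There is no consistent estimator of the immigration variance, the fourth offspring moment, $\mu_1(\{0\})$ or $\nu(\{0\})$.

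For the doubly symmetric model of [4] with aperiodic offspring, transience means $2\langle\mathbf 1,b\rangle>\langle\bar V\mathbf 1,\mathbf 1\rangle$. The type proportions then converge to $(1/2,1/2)$, and yet $V_1$ and $V_2$ can be estimated separately. Of the third moments, only $K_1+K_2$ can be estimated.

**Remark 3.6.** A primitive INAR($p$) model with $p\ge2$ and coefficients $\alpha_1+\dots+\alpha_p=1$ corresponds to $L=\mathbb Ze_1$, $a_i=e_{i+1}$ for $i<p$, and $a_p=0$. Its innovation law, with mean $b_1>0$ and finite variance, is estimable when
$$2b_1\sum_ii\alpha_i\le\sum_i\alpha_i(1-\alpha_i).$$
Otherwise, only the mean of that law is estimable. Indeed, the mixture used in the proof of Theorem 3.1 stays inside this submodel when the $\alpha_i$ are held fixed.

**Remark 3.7.** The pair $(L,a)$ is treated as known. We do not study rates in the recurrent case or efficiency of the covariance in (3.1). For $\varrho>1$ we classify pairs of laws but construct no estimator.

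## 4. Proof of the main results

Let $H^2(Q,Q')=\sum_y(\sqrt{Q(y)}-\sqrt{Q'(y)})^2$. Call a state $x\ne0$ *balanced* if $x_i\ge u_i|x|/2$ for all $i$. Let $Q_x^s$ be the transition law of $\theta_s$.

**Theorem 4.1.** *Let $\theta,\theta'\in\Theta$, with $\nu'(S)=\nu(S)$ for all $S$. For $0\le s\le1/2$ and balanced $x$ with $N=|x|$,*
$$H^2(Q_x,Q_x^s)\le Cs^2J(x)+s\,h(N),$$
*where $J$ may be chosen as follows:*

*(a) $J(x)=|(m'-m)x|^2/N+1$, in all cases;*

*(b) $J(x)=|V'(x)-V(x)|^2/N^2+1/N$, if $m'=m$;*

*(c) $J(x)=|K'(x)-K(x)|^2/N^3$, if $m'=m$, $V_i'=V_i$ for all $i$, and $b'(S)=b(S)$ for all $S$.*

A *frame* is an affinely independent $(p+1)$-tuple of states. Fix an enumeration of the frames. A frame is *frequent* at time $n$ if each of its states $x$ satisfies $|x|\le(\log n)^{1/4}$ and occurs at least $(\log n)^{1/2}$ times among $X_0,\dots,X_{n-1}$.

**Theorem 4.2.** *If $\theta\in\Theta_{\rm rec}$, there is a deterministic frame whose states are a.s. visited infinitely often, and which is the first frequent frame with probability tending to $1$. If $\theta\in\Theta_{\rm tr}$, the probability that a frequent frame exists tends to $0$.*

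**Theorem 4.3.** *If $\theta\in\Theta_{\rm sup}$, then a.s. $\varrho^{-k}X_k\to Wu$ with $0<W<\infty$, and $\sum_{k\ge0}|\Pi X_k|/N_k<\infty$. If also $\theta'\in\Theta_{\rm sup}$ and $\mathcal I(\theta')\ne\mathcal I(\theta)$, then $P_\theta\perp P_{\theta'}$.*

**Proof of Theorem 3.1.** *Estimation of $\mathcal I$.* If no frame is frequent, output the label "tr" and the estimators of Theorem 3.2. Otherwise, output "rec" and take the first frequent frame.

Let $f_0,f_1,\dots,f_p$ be the generating functions of $\nu,\mu_1,\dots,\mu_p$. For $z\in(0,1)^p$,
$$\log\int z^y\,Q_x(dy)=\log f_0(z)+\sum_ix_i\log f_i(z).$$
For each state $x$ of the frame, replace the integral by the average of $z^{X_k}$ over those $k\le n$ with $X_{k-1}=x$. Then solve the resulting nonsingular linear system. The successors of the visits to $x$ are i.i.d. with law $Q_x$. Theorems 3.2 and 4.2 and the law of large numbers therefore give consistency.

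*Part 1.* If $\varrho,\varrho'\le1$, singularity follows by passing to a subsequence along which a distinguishing coordinate of the estimator converges a.s. under both laws. For $\varrho\le1$ we have $E|X_k|\le Ck$, so $\limsup N_k^{1/k}=1$ a.s. Theorem 4.3 covers the remaining cases.

*Part 2.* On $\Theta_{\rm rec}$ we have $\theta=\theta'$. Otherwise, apply Theorem 4.1 with $s=1/2$ to $(\theta,\theta')$ and to $(\theta',\theta)$. For balanced $x$ this gives
$$H^2(Q_x,Q'_x)\le CJ(x)+h(|x|).$$
By Lemma A.3 and Theorem 4.3, the states $X_k$ are eventually balanced and $\sum_{k\ge0}h(N_k)<\infty$, $P_\theta$-a.s.

On $\Theta_{\rm tr}$ use (c). Since $K'(u)=K(u)$, we have $J(X_k)\le C|Y_k|^2/N_k^2$, which is a.s. summable by Lemma A.3. On $\Theta_{\rm sup}$ use (b). Then $J(X_k)\le C|\Pi X_k|^2/N_k^2+1/N_k$, which is a.s. summable by Theorem 4.3. Lemma B.1 now gives $P_\theta\ll P_{\theta'}$.

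*The converse in part 3.* If $\mathcal I(\theta)=\mathcal I(\theta')$, then $\theta_{1/2}$ has the same value of $\mathcal I$, because central moments of laws with equal means mix linearly. By part 2, $P_{\theta_{1/2}}$ dominates both $P_\theta$ and $P_{\theta'}$. A consistent estimator therefore has the same limit under all three laws. ∎

**Proof of Theorem 3.3.** In the three cases, in the order listed, Theorem 4.1(b) and (a) give a choice of $J$ with $J(X_k)$ bounded by
$$C(1+|Y_k|^2)/N_k,\qquad C(1+|Y_k|^2),\qquad CN_k .$$
By Lemma A.3, the sum of $J(X_k)$ over balanced states with $k<n$ is $O_P(\delta_n^{-2})$. The a.s. finitely many other states contribute at most $2s_n(|X_k|+1)$ each to the sum of squared Hellinger distances. Hence
$$\sum_{k<n}H^2(Q_{X_k},Q_{X_k}^{s_n})=O_P(s_n^2\delta_n^{-2})+O_P(s_n)=o_P(1),$$
and Lemma B.1 proves the first assertion.

For the second, take $s_n=3\eta_n/c$. The events $\{|\Phi_n-\Phi(\theta)|\le\eta_n\}$ and $\{|\Phi_n-\Phi(\theta_{s_n})|\le\eta_n\}$ are disjoint. Their probabilities under $P_\theta$ and $P_{\theta_{s_n}}$, respectively, sum to at most $1+o(1)$. ∎

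**Proof of Proposition 3.4.** Take $L=\mathbb Z$ and $\theta'\in\Theta_{\rm tr}$ with $\operatorname{supp}\mu_1'=\mathbb Z_+$ and $\operatorname{supp}\nu'=\mathbb N$. By Lemma A.3, $r_k=o(N_{k-1}^\delta)$ a.s. for every $\delta>0$. So for $\gamma>1/2$, the events
$$E_k=\{X_k-X_{k-1}>N_{k-1}^\gamma\}$$
occur only finitely often under $P_{\theta'}$.

Fix $q\in(3,4)$. Add the mass $\eta y^{-q-1}$ to $\mu_1'$ at every $y\ge4$. Then correct the masses at $0,1,2,3$ to restore the total mass and the first three moments. For small $\eta>0$ this defines $\theta$ with the same supports and the same value of $\mathcal I$.

Put $\gamma=2/q$ and start from a large state $x$. Consider the event that exactly one individual has more than $3x^\gamma$ children, while the others have at least $x-x^\gamma$ children in total. By Chebyshev's inequality, its probability is at least $cx\cdot x^{-q\gamma}=c/x$. Thus $P_\theta(E_k\mid\mathcal F_{k-1})\ge c/N_{k-1}$ for $k\ge2$.

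Furthermore,
$$\Big(\sum 1/k\Big)^2\le\Big(\sum 1/N_k\Big)\Big(\sum N_k/k^2\Big),$$
and the last sum has mean $O(\log n)$. Hence $\sum_{k\ge1}1/N_k=\infty$ a.s. By the conditional Borel–Cantelli lemma, $E_k$ occurs infinitely often under $P_\theta$. So $P_\theta\perp P_{\theta'}$, although all offspring moments of order less than $q$ are finite.

For the immigration, take $q\in(1,2)$ and $\gamma=1/q$. Perturb $\nu'$ in the same way at $y\ge3$, restoring mass and mean at $1$ and $2$. Then use $\nu((2x^\gamma,\infty))\ge c/x$. ∎

## 5. Proof of Theorem 3.2

We use the truncated variables $\widetilde r_k$ and the notation $O_*$ of Appendix A. Inside sums, $N$, $Y$ and $w$ carry the index $k-1$.

Almost surely, $r_k=\widetilde r_k$ and $X_{k-1}\ne0$ for all large $k$. The exceptional indices contribute $O_P(1)$ to each sum and are ignored. Each sum of functions of $\widetilde r_k$ is split into its compensator, computed by Lemma A.2, and a martingale. The two parts are bounded by (A.3) and (A.4).

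**Step 1: the growth of $\Lambda_n$.** Put $U_k=\langle v,X_k\rangle$. Then $U_{k-1}=N(1+O_*(N^{-1/2}))$ and $U_k-U_{k-1}=\sqrt N\langle v,r_k\rangle$. So, for large $k$,
$$\log\frac{U_k}{U_{k-1}}=\frac{\sqrt N}{U_{k-1}}\langle v,\widetilde r_k\rangle-\frac{\langle v,\widetilde r_k\rangle^2}{2N}+O_*(N^{-3/2}).$$
The first two terms together have conditional mean $\kappa/N+O_*(N^{-3/2})$ and conditional variance $O(1/N)$. Since $\log U_n=\log n+O_P(1)$,
$$\kappa\Lambda_n=\log n+O_P(\sqrt{\log n}).\tag{5.1}$$

**Step 2: second moments of $Y$.** For $j=0,1$ put $T_j=\sum N^{-j}YY^\top$. By (2.2) and Lemmas A.2 and A.3,
$$N_k^{-j}Y_kY_k^\top=N^{-j}\big(AYY^\top A^\top+\Pi\bar V\Pi^\top+D_k+O_*(N^{-1/2})\big),$$
where the $D_k$ are martingale differences with conditional second moments $O_*(1)$. Sum over $k$ and invert the linear map $T\mapsto T-ATA^\top$. This gives
$$T_0=n\Sigma+O_P(\sqrt n),\qquad T_1=\Lambda_n\Sigma+O_P(1).\tag{5.2}$$

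**Step 3: the mean matrix.** Put $D=\widehat m-m$ and $Z=\sum\Pi X_{k-1}$. Multiplying the normal equations on the right by $\mathbf 1$ and by $\Pi^\top$ gives
$$Du\sum N+DZ=\sum\sqrt N\,r_k,\qquad Du\,Z^\top+DT_0=\sum r_kY^\top .$$
The first right side is $O_P(n)$, since it is $nb$ plus a martingale with variance $O(n^2)$. The second is $O_P(\sqrt n)$. Summing (2.2) shows that $Z=O_P(n)$. Hölder's inequality gives $\sum N\ge n^3(\sum N^{-1/2})^{-2}$, so $n^2/\sum N=O_P(1)$.

Divide the two equations by $n$ and $\sqrt n$. The unknowns $nDu$ and $\sqrt nD|_{\mathbf 1^\perp}$ then solve a system on $\mathbb R\oplus\mathbf 1^\perp$ with right side $O_P(1)$ and matrix
$$\begin{pmatrix}n^{-2}\sum N&n^{-3/2}Z^\top\\ n^{-3/2}Z&n^{-1}T_0\end{pmatrix}.$$
The off-diagonal blocks tend to zero, and the inverses of the diagonal blocks are $O_P(1)$. Thus the design is nonsingular with probability tending to $1$, and
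$$Du=O_P(n^{-1}),\qquad D=O_P(n^{-1/2}).$$
The eigenvalue $1$ of $m$ is simple and strictly dominant, so $\widehat\varrho=1+\langle v,Du\rangle+O_P(|D|^2)=1+O_P(n^{-1})$.

**Step 4: the residuals.** We have $r_k-\widehat r_k=\sqrt N\,Du+DY$ and $\max_{k\le n}N_k=O_P(n)$. Hence, for every polynomial $f$,
$$f(\widehat r_k)-f(r_k)=O_P(n^{-1/2})\,O_*(1),$$
where the first factor does not depend on $k$. By (A.3),
$$\sum|f(\widehat r_k)-f(r_k)|=O_P(\sqrt n),\qquad \sum\frac{1+|Y|}{\sqrt N}\,|f(\widehat r_k)-f(r_k)|=O_P(1).\tag{5.3}$$
Together with Lemma A.2, this gives $\widehat V-\bar V=O_P(n^{-1/2})$ and $\Lambda_n(\widehat b(S)-b(S))=O_P(\sqrt{\log n})$. The estimator $\widehat\nu(S)$ is an average of i.i.d. indicators.

**Step 5: the individual covariances.** Put
$$\Delta(x)=\sum_ix_i(\widehat V_i-V_i),\qquad E_k=\widehat r_k\widehat r_k^\top-V(w),\qquad Z_1=\sum N^{-1/2}Y=O_P(\sqrt n).$$
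By (5.3) and Lemma A.2, the normal equations read
$$n\Delta(u)+\Delta(Z_1)=\sum E_k=O_P(\sqrt n),$$
$$\langle Z_1,y\rangle\Delta(u)+\Delta(T_1y)=\sum N^{-1/2}\langle Y,y\rangle E_k=O_P(\sqrt{\log n}),\qquad y\in\mathbf 1^\perp .$$
Argue as in Step 3, with the scales $\sqrt n$ and $\sqrt{\log n}$. The off-diagonal blocks are now $Z_1/\sqrt{n\log n}=o_P(1)$. We obtain $\Delta(u)=O_P(n^{-1/2})$ and $\Delta|_{\mathbf 1^\perp}=O_P((\log n)^{-1/2})$. Taking $y=\Sigma^+(e_i-u)$ in the second equation and using (5.2) gives
$$\Lambda_n(\widehat V_i-V_i)=\sum N^{-1/2}\langle Y,\Sigma^+(e_i-u)\rangle E_k+O_P(1).\tag{5.4}$$

**Step 6: the limit law.** By Lemma A.2,
$$E\big(\mathrm{He}(\widetilde r_k,\bar V)\mid\mathcal F_{k-1}\big)=\bar K/\sqrt N+O_*(N^{-1}).$$
Replacing $\widehat V$ by $\bar V$ in $\Lambda_n\widehat K$ causes an error $O_P(1)$. Put $\Psi_k=\Psi(\widetilde r_k,Y_{k-1})$. From (5.3) and (5.4),
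$$\Lambda_n\big(\widehat b-b,(\widehat V_i-V_i)_i,\widehat K-\bar K\big)=\sum N^{-1/2}\big(\Psi_k-E(\Psi_k\mid\mathcal F_{k-1})\big)+O_P(1).$$

Each conditional cumulant of $\widetilde r_k$ differs from that of $G$ by $O_*(N^{-1/2})$. So the conditional covariance of $\Psi_k$ is $\operatorname{Cov}\Psi(G,y)|_{y=Y_{k-1}}+O_*(N^{-1/2})$.

The middle block of $\Psi(G,y)$ is linear in $y$ and even in $G$. The other blocks are odd in $G$ and do not involve $y$. Hence this covariance is a constant plus a quadratic form in $y$. By (5.2), the predictable covariation of the martingale is $\Lambda_n$ times the covariance of $\Psi$ at the Gaussian pair in (3.1), up to $O_P(1)$.

The conditional fourth moments of the increments are $O_*(N^{-2})$, hence summable. This gives the conditional Lindeberg condition after division by $\sqrt{\log n}$. The martingale central limit theorem [3, Corollary 3.1] and (5.1) yield (3.1). ∎

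## 6. Proof of Theorem 4.1

For a signed measure $D$ on a countable set, write $\|D\|=\sum_y|D(y)|$ and $\chi(D\mid F)=\sum_yD(y)^2/F(y)$, with $0/0=0$. The functional $\chi$ is jointly convex. It does not increase when the same Markov kernel is applied to both arguments. Also, $\|D\|^2\le\chi(D\mid F)$ for a probability measure $F$.

Choose generators $d_1,\dots,d_\ell$ of $L$ such that $y_l$ and $y_l+d_l$ are atoms of some $\mu_{i(l)}$. Since $L$ is free abelian, there is a linear map $g$ taking $L$ into $\mathbb Z^\ell$ with $z=\sum_lg_l(z)d_l$ on $L$. In the convolution algebra put $\nabla_l=\delta_{d_l}-\delta_0$ and $\nabla^\alpha=\prod_l\nabla_l^{\alpha_l}$.

For $0\le t\le1/2$, let $\mu_{i,t}\ge\mu_i/2$ and $\nu_t\ge\nu/2$ be the components of $\theta_t$. Put
$$R_t=\mu_{1,t}^{*x_1}*\dots*\mu_{p,t}^{*x_p},\qquad F_t=Q^t_{x-\mathbf 1}.$$
All constants below are uniform in $t$ and in balanced $x$.

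**Lemma 6.1.** *For $F\in\{R_t,F_t\}$ and $|\alpha|\le5$, we can write $\nabla^\alpha F=B_\alpha+E_\alpha$ with*
$$\chi(B_\alpha\mid F)\le CN^{-|\alpha|},\qquad\|E_\alpha\|\le CN^{-3}.$$

*Proof.* We may assume that $N$ is large. We extract Bernoulli components, as in Mineka [11] and McDonald [10].

For some $\eta>0$, each $\mu_{i,t}$ dominates $\eta\sum_{l:i(l)=i}(\delta_{y_l}+\delta_{y_l+d_l})/2$. Outside an event of probability at most $Ce^{-cN}$, at least $M=\lfloor cN\rfloor$ summands are drawn from each of these two-point laws. So, up to a nonnegative remainder of mass at most $Ce^{-cN}$, the law $F$ is the convolution of a subprobability measure with
$$\prod_l\big((\delta_0+\delta_{d_l})/2\big)^{M}.$$
This last law is the image of a product of binomial laws under $k\mapsto\sum_lk_ld_l$. Since $\chi$ is multiplicative for product measures, it suffices to treat the $j$th difference $\nabla^j\pi_M$ of the law $\pi_M=\mathrm{Bin}(M,1/2)$, with an exponentially small error.

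Let $\zeta_1,\dots,\zeta_{M+j}$ be independent fair signs, and let $Z$ count the positive ones. Then
$$\nabla^j\pi_M(k)=2^j\pi_{M+j}(k)\,E(\zeta_1\cdots\zeta_j\mid Z=k).$$
By symmetry, the conditional expectation given $Z$ is the average of $\binom{M+j}{j}$ orthonormal products. Therefore
$$\chi(\nabla^j\pi_M\mid\pi_{M+j})=4^j\Big/\binom{M+j}{j}\le CM^{-j}.$$
For $k\le3M/4$ we have $\pi_{M+j}(k)\le C\pi_M(k)$. The restriction of $\nabla^j\pi_M$ to $k>3M/4$ has norm at most $Ce^{-cM}$. This is the required decomposition. ∎

In particular, $\|\nabla^\alpha F\|\le CN^{-|\alpha|/2}$ for $|\alpha|\le5$. For $z\in L$ put
$$\mathcal T_j(z)=\sum_{|\alpha|=j}\binom{g(z)}{\alpha}\nabla^\alpha,\qquad \binom{g(z)}{\alpha}=\prod_l\binom{g_l(z)}{\alpha_l}.$$

For every integer $k$, Newton's formula expresses $(1+\nabla_l)^k-\sum_{i<j}\binom ki\nabla_l^i$ as the convolution of $\nabla_l^j$ with a signed measure of norm at most $|k|^j$. Expanding the factors of $\delta_z=\prod_l(1+\nabla_l)^{g_l(z)}$ in turn gives
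$$\Big\|\delta_z*F-\sum_{i<j}\mathcal T_i(z)F\Big\|\le C\big(|z|/\sqrt N\big)^j,\qquad j\le5.$$
The same bound holds for $\|\mathcal T_j(z)F\|$. Treating $|z|\le\sqrt N$ and $|z|>\sqrt N$ separately, we obtain for $j\in\{2,4\}$
$$\Big\|\delta_z*F-\sum_{i<j}\mathcal T_i(z)F-1_{\{|z|\le\sqrt N\}}\mathcal T_j(z)F\Big\|\le C\Big(\frac{|z|}{\sqrt N}\Big)^{j-2}\omega_N(|z|).\tag{6.1}$$

Differentiation with respect to $t$ gives
$$\partial_tQ_x^t=\lambda_t*F_t+(\nu'-\nu)*R_t,\qquad \lambda_t=\sum_ix_i(\mu_i'-\mu_i)*\prod_{j\ne i}\mu_{j,t},$$
where the product is a convolution. We shall show that
$$\partial_tQ_x^t=\mathcal B_t+\mathcal E_t,\qquad \chi(\mathcal B_t\mid Q_x^t)\le CJ(x)+h(N),\qquad\|\mathcal E_t\|\le h(N).\tag{6.2}$$

**The offspring term.** Fix an atom $y_0$ of $\mu_1*\dots*\mu_p$. Then $Q_x^t\ge c\,\delta_{y_0}*F_t$. The signed measure $\lambda_t$ is concentrated on $y_0+L$ and has total mass zero. Moreover, $|\lambda_t|\le N\bar\lambda$, where $\bar\lambda=\prod_j(\mu_j+\mu_j')$ has a finite fourth moment.

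Integrate (6.1), with $j=4$ and $z=y-y_0$, against $\lambda_t$. This gives
$$\lambda_t*F_t=\delta_{y_0}*\sum_{1\le|\alpha|\le4}c_\alpha\nabla^\alpha F_t+\mathcal R,\qquad \|\mathcal R\|\le C\int|z|^2\omega_N(|z|)\,\bar\lambda(dy)\le h(N),$$
where the last step uses (2.3). Here $c_\alpha=\int\binom{g(z)}\alpha\lambda_t(dy)$, with the integral restricted to $|z|\le\sqrt N$ when $|\alpha|=4$. In all cases $|c_\alpha|\le CN$.

Suppose that $j\le3$ and that every $\mu_i'-\mu_i$ annihilates the polynomials of degree less than $j$. Then $c_\alpha=0$ for $|\alpha|<j$. For $|\alpha|=j$, the coefficient $c_\alpha$ is a fixed linear function of $\sum_ix_i\int y^{\otimes j}\,d(\mu_i'-\mu_i)$. In cases (a), (b) and (c), this applies with $j=1,2,3$, respectively. The tensor in question is then $(m'-m)x$, $V'(x)-V(x)$ and $K'(x)-K(x)$. In each case,
$$\sum_\alpha c_\alpha^2N^{-|\alpha|}\le CJ(x)+CN^{-2}.$$

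Now split $\nabla^\alpha F_t$ by Lemma 6.1. The $B_\alpha$ contribute at most $CJ(x)+CN^{-2}$ to the $\chi$ bound. The $E_\alpha$ contribute at most $CN^{-2}$ to the norm bound.

**The immigration term.** For an atom $w$ of $\nu$, let $\lambda^w$ be the restriction of $\nu'-\nu$ to $w+L$, divided by $\nu(w+L)$. It has total mass zero and norm at most $2$. Moreover,
$$\nu'-\nu=\int\lambda^w\,\nu(dw),\qquad \iint|y-w|^2\,|\lambda^w|(dy)\,\nu(dw)<\infty .$$
Apply (6.1) with $j=2$ and $z=y-w$. We get
$$(\nu'-\nu)*R_t=\int\delta_w*\sum_{1\le|\alpha|\le2}c_\alpha(w)\nabla^\alpha R_t\ \nu(dw)+\mathcal R',\qquad\|\mathcal R'\|\le h(N).$$
Here $c_\alpha(w)=\int\binom{g(z)}\alpha\lambda^w(dy)$, restricted to $|z|\le\sqrt N$ when $|\alpha|=2$. All the integrals $\int|c_\alpha|\,d\nu$ are bounded.

For $|\alpha|=1$ we have $\int c_\alpha^2\,d\nu\le C$, and $c_\alpha=0$ in case (c). For $|\alpha|=2$, the Cauchy–Schwarz inequality gives
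$$N^{-2}\int c_\alpha^2\,d\nu\le C\iint\omega_N(|y-w|)\,|\lambda^w|(dy)\,\nu(dw)\le h(N).$$

Split $\nabla^\alpha R_t$ by Lemma 6.1. Since $Q_x^t\ge\frac12\nu*R_t$, convexity bounds the contribution to $\chi$ by
$$C\sum_\alpha N^{-|\alpha|}\int c_\alpha^2\,d\nu\le CJ(x)+h(N).$$
The $E_\alpha$ contribute $O(N^{-3})$ in norm. This proves (6.2), and the construction is measurable in $t$.

**Integration.** Fix $y$, write $q_t=Q_x^t(y)$, and take any $\eta>\int_0^s|\mathcal E_t(y)|\,dt$. Differentiate $\sqrt{q_t+\eta}$ and use $0\le\sqrt{q+\eta}-\sqrt q\le\sqrt\eta$. This gives
$$|\sqrt{q_s}-\sqrt{q_0}|\le\tfrac32\sqrt\eta+\tfrac12\Big(s\int_0^s\frac{\mathcal B_t(y)^2}{q_t}\,dt\Big)^{1/2}.$$
Let $\eta$ decrease to its lower bound, square, and sum over $y$. We obtain
$$H^2(Q_x,Q_x^s)\le\tfrac92\int_0^s\|\mathcal E_t\|\,dt+\tfrac s2\int_0^s\chi(\mathcal B_t\mid Q_x^t)\,dt .$$
The theorem follows from (6.2). ∎

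## 7. Proofs of Theorems 4.2 and 4.3

**Proof of Theorem 4.2.** For $\theta\in\Theta_{\rm tr}$, Lemma A.3 shows that the expected time spent in $\{|x|\le(\log n)^{1/4}\}$ is $O((\log n)^{1/4})$. Markov's inequality proves the second assertion.

Let $\theta\in\Theta_{\rm rec}$. There is $R$ such that, for large $n$,
$$\sum P(N_k\le R)\ge c\log n .\tag{7.1}$$
For $\varrho=1$ this follows from Lemma A.1, and for $\varrho<1$ from the boundedness of $E|X_k|$. Hence some state $x^*$ is recurrent.

The chain started at $x^*$ is the sum of the chain started at $0$ and an independent process without immigration. The latter dies out a.s., since $\varrho\le1$ and $\sigma^2>0$ [1, Section V.3]. So the chain started at $0$ a.s. enters the recurrent class $\mathcal C$ of $x^*$. It then stays in $\mathcal C$ and visits each of its states infinitely often.

We show that $\mathcal C$ contains a frame. Immigrants from $p$ different, sufficiently early generations can leave descendants of the $p$ different types at the same time. So $\mathcal C$ contains a state $x$ with all coordinates positive. Let $\mathcal W$ be the span of $\mathcal C-\mathcal C$. As $Q_x$ is supported in $\mathcal C$, we have $L\subset\mathcal W$. For every $y\in\mathcal C$, the mean $my+b$ of $Q_y$ lies in the affine hull of $\mathcal C$, so $m\mathcal W\subset\mathcal W$. Therefore $\mathcal W=\mathbb R^p$.

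Fix $x\in\mathcal C$. States outside $\mathcal C$ have finite expected numbers of visits. By (7.1) and irreducibility on $\mathcal C$,
$$G_n:=\sum_{k=0}^nP(X_k=x\mid X_0=x)\ge c\log n$$
for large $n$, where here the chain is started at $x$. Let $\zeta_1,\zeta_2,\dots$ be the times between visits to $x$. Wald's identity gives $G_nE(\zeta_1\wedge n)\le2n$, and hence
$$P(\zeta_1+\dots+\zeta_l>n/2)\le4l/G_n .$$
This tends to zero for $l=\lceil\sqrt{\log n}\rceil$. So the first frame contained in $\mathcal C$ is frequent with probability tending to $1$. Each of the finitely many earlier frames contains a state visited only finitely often. ∎

**Proof of Theorem 4.3.** The nonnegative submartingale $\varrho^{-k}\langle v,X_k\rangle$ is bounded in $L^1$, so it converges to some $W$. Each immigrant contributes the limit of an $L^2$-bounded martingale with positive mean. There are infinitely many independent such families, so $W>0$ a.s.

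By (2.2), $E|\Pi X_k|\le C\varrho_1^k$ for some $\varrho_1<\varrho$. Thus $\sum_{k\ge0}\varrho^{-k}|\Pi X_k|<\infty$ a.s., which proves the first statement.

The numbers $\nu(S)$ are a.s. limits of $\widehat\nu(S)$. By Lemma A.2 and the martingale law of large numbers, $n^{-1}\sum r_kr_k^\top\to\bar V$ a.s. This proves singularity when $m'=m$.

Suppose $m'\ne m$, and put
$$d_k=\frac{(m'-m)X_{k-1}}{\sqrt{N_{k-1}}},\qquad\phi_k=\frac{d_k}{1\vee\langle d_k,d_k\rangle^{1/2}},\qquad B_n=\sum\langle\phi_k,\phi_k\rangle .$$
Under $P_\theta$, the vectors $r_k$ have a.s. summable conditional means and bounded conditional covariances. Under $P_{\theta'}$, the same is true of $r_k-d_k$. So on $\{B_n\to\infty\}$, the ratio $B_n^{-1}\sum\langle\phi_k,r_k\rangle$ tends to $0$ under $P_\theta$, and has lower limit at least $1$ under $P_{\theta'}$.

It remains to prove that $B_n\to\infty$ $P_\theta$-a.s. Let $f^\top$ be a nonzero row of $m'-m$. Let $Z_i$ be the $p$th generation descending from one individual of type $i$. Then
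$$\sum_iu_i\operatorname{Cov}Z_i=\sum_{j<p}\varrho^{p-1-j}m^j\bar V(m^j)^\top .$$
By (2.1), some $\langle f,Z_i\rangle$ has positive variance. Given $\mathcal F_k$, the variable $\langle f,X_{k+p}\rangle$ is a sum of $X_{k,i}$ independent copies of it and an independent term. By the central limit theorem, there is $c>0$ with
$$P\big(|\langle f,X_{k+p}\rangle|>c\sqrt{X_{k,i}}\ \big|\ \mathcal F_k\big)\ge\tfrac12$$
whenever $X_{k,i}$ is large. Apply the conditional Borel–Cantelli lemma along multiples of $p$. Since $X_{k,i}/N_{k+p}$ has a positive limit, $d_k$ a.s. does not tend to zero. Hence $B_n\to\infty$. ∎

## Appendix A. Estimations of moments

The recurrence criterion contained in the next lemma is classical; see [12, 14] and, for several types, Kawazu [6]. We prove the quantitative form needed above.

**Lemma A.1.** *If $\varrho=1$, then for all $R\ge1$ and $k\ge0$,*
$$P(N_k\le R)\le C(1+k/R)^{-\tau}.\tag{A.1}$$
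*Moreover, for some $R$ we have $P(N_k\le R)\ge c(1+k)^{-\tau}$ for all $k$.*

*Proof.* For $\lambda\in\mathbb R_+^p$ put
$$\psi_i(\lambda)=-\log\int e^{-\langle\lambda,y\rangle}\mu_i(dy),\qquad\varphi(\lambda)=-\log\int e^{-\langle\lambda,y\rangle}\nu(dy).$$
These functions are nondecreasing in each coordinate, and
$$Ee^{-\langle\lambda,X_k\rangle}=\exp\Big(-\sum_{j<k}\varphi(\psi^{\circ j}(\lambda))\Big).$$

Put $q_i=\langle V_iv,v\rangle$. Since $\langle u,q-\sigma^2v\rangle=0$, there is $\zeta$ with $(m^\top-I_p)\zeta=(q-\sigma^2v)/2$. Set $\lambda(t)=tv+t^2\zeta$. Taylor's formula gives
$$\psi(\lambda(t))=\lambda(t-\sigma^2t^2/2)+O(t^3).$$
For $0<t\le t_0$ with $t_0$ small, we have $\lambda'(t)\ge v/2$. So $\psi(\lambda(t))$ lies between the two vectors $\lambda(t-\sigma^2t^2/2\pm Ct^3)$.

By monotonicity, $\psi^{\circ j}(\lambda(t))$ lies between the vectors $\lambda(s_j)$ obtained from the two recursions
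$$s_0=t,\qquad s_{j+1}=s_j-\sigma^2s_j^2/2\pm Cs_j^3 .$$
For either recursion, $1/s_{j+1}-1/s_j\in[\sigma^2/4,\sigma^2]$. Hence $t/s_k\asymp1+kt$ and $\sum_js_j^2\le C$. Also,
$$\varphi(\lambda(s_j))=\beta s_j+O(s_j^2)=\tau\log(s_j/s_{j+1})+O(s_j^2).$$
Consequently, uniformly in $k$ and $t\le t_0$,
$$Ee^{-\langle\lambda(t),X_k\rangle}\asymp(1+kt)^{-\tau}.\tag{A.2}$$
Taking $t=t_0/R$ gives (A.1).

For the lower bound, choose $t_1>0$ with $2\lambda(t_1)\le\lambda(t_0)$. Then
$$Ee^{-\langle\lambda(t_0),X_k\rangle}\le P(N_k\le R)+e^{-cR}Ee^{-\langle\lambda(t_1),X_k\rangle}.$$
Apply (A.2) to both expectations and take $R$ large. ∎

Write $N=N_{k-1}$ and $w=w_{k-1}$. The vector $\sqrt N\,r_k$ is the sum of the terms $\xi_{k,j,i}-m_i$ and $\varepsilon_k$. Define $\widetilde r_k$ by deleting from this sum every term of norm greater than $\sqrt N$.

**Lemma A.2.** *For every $\theta\in\Theta$, we have $P(\widetilde r_k\ne r_k\mid\mathcal F_{k-1})\le h(N)$. Up to errors $O(1/N)$, the conditional cumulants of $\widetilde r_k$ of orders $1$, $2$, $3$ and $j\ge4$ are*
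$$b/\sqrt N,\qquad V(w),\qquad K(w)/\sqrt N,\qquad 0 .$$
*In particular, the conditional moments of each order are bounded. Moreover,*
$$E\big(\widetilde r_k1_{\{\varepsilon_k\in S\}}\mid\mathcal F_{k-1}\big)=b(S)/\sqrt N+O(1/N).$$

*Proof.* The probability is at most
$$\sum_i\int|y-m_i|^2\omega_N(|y-m_i|)\,\mu_i(dy)+\int\omega_N(|y|)\,\nu(dy),$$
so (2.3) applies.

For $j\le3$, truncation changes the $j$th cumulant of a centered offspring vector by $O(N^{(j-4)/2})$. For $j\ge4$, the truncated cumulant is itself $O(N^{(j-4)/2})$. The truncated immigration vector has mean $b+O(N^{-1/2})$, and its $j$th cumulant is $O(N^{(j-2)/2})$ for $j\ge2$. Add the cumulants and divide by $N^{j/2}$.

The last formula follows in the same way, using the independence of offspring and immigration. ∎

Now let $\theta\in\Theta_{\rm tr}$. Choose $\vartheta\in(0,1)$ with $|A^j|\le C\vartheta^{2j}$, and put
$$\Gamma_k=1+\sum_{j<k}\vartheta^j|\widetilde r_{k-j}| .$$
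We write $O_*(N^{-e})$ for a sequence bounded by $\Xi N_{k-1}^{-e}\Gamma_k^q$, where $q$ is a constant and $\Xi$ is an a.s. finite random variable. Neither depends on $k$.

**Lemma A.3.** *Let $\theta\in\Theta_{\rm tr}$.*

*(i) We have $\sum_{k\ge0}P(N_k\le R)\le CR$ for $R\ge1$, and $\sum_{k\ge0}Eh(N_k)<\infty$. Almost surely, $N_k\to\infty$ and $r_k=\widetilde r_k$ for large $k$. Also, $\max_{k\le n}N_k=O_P(n)$ and $\log N_n=\log n+O_P(1)$.*

*(ii) We have*
$$\sum O_*(N^{-e})=\begin{cases}O_P(n^{1-e}),&0\le e<1,\\O_P(\log n),&e=1,\\ O(1)\ \text{a.s.},&e>1.\end{cases}\tag{A.3}$$
*If the martingale differences $D_k$ have conditional second moments $O_*(N^{-e})$, then*
$$\sum D_k=O_P(\sqrt n),\quad O_P(\sqrt{\log n}),\quad O_P(1)\tag{A.4}$$
*for $e=0$, $e=1$ and $e>1$, respectively.*

*(iii) We have $|Y_{k-1}|+|r_k|=O_*(1)$ and $(N_k/N_{k-1})^{\pm1}=1+O_*(N^{-1/2})$. Every $O_*(N^{-e})$ sequence with $e>0$ tends to zero a.s. In particular, $w_k\to u$ a.s.*

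*Proof.* (i) Since $\tau>1$, summing (A.1) gives the first bound, and summation by parts gives the second. The almost sure statements follow from the Borel–Cantelli lemma and Lemma A.2.

By (A.1), we also have $EN_k^{-e}\le Ck^{-e}$ for $0\le e<\tau$. The sequence $U_k=\langle v,X_k\rangle\asymp|X_k|$ is a submartingale with mean $\beta k$. Doob's inequality and $EN_n^{-1}\le C/n$ give the remaining claims.

(ii) By Lemma A.2, each moment of $\Gamma_k$ is bounded in $k$. Hölder's inequality gives $E(N_{k-1}^{-e}\Gamma_k^q)\le Ck^{-e}$ for $e<\tau$. This proves (A.3), after decreasing $e$ to a number in $(1,\tau)$ when $e\ge\tau$. Then (A.4) follows by stopping the martingale just before its predictable variation exceeds a large multiple of the relevant bound.

(iii) For $e>0$, a sufficiently high power of an $O_*(N^{-e})$ sequence is summable by (A.3), so the sequence tends to zero. In particular, $r_k/\sqrt{N_{k-1}}\to0$, and hence $U_k/U_{k-1}\to1$. It follows that $N_{k-j-1}\le\Xi\vartheta^{-2j}N_k$ for all $0\le j<k$.

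Iterating (2.2) now gives $|Y_k|\le\Xi'\Gamma_k$. Since $\Gamma_{k-1}\le\Gamma_k/\vartheta$, the first claim follows. The second follows from
$$|X_k|-|X_{k-1}|=\sqrt{N_{k-1}}\,\big\langle\mathbf 1,(m-I_p)Y_{k-1}+r_k\big\rangle .\qquad∎$$

## Appendix B. Comparison of the laws of two Markov chains

The following lemma is a discrete form of the Hellinger criteria of Kakutani and of Kabanov, Liptser and Shiryaev; see [5, Sections IV.2 and V.4]. We write $d$ for the total variation distance.

**Lemma B.1.** *Let $P$ and $P'$ be the laws of two Markov chains on a countable set, with the same initial state and kernels $Q$ and $Q'$. Put $H_k^2=H^2(Q_{X_k},Q'_{X_k})$. For $n\le\infty$ and $0<\eta<1$,*
$$d(P^n,P'^n)\le2\sqrt\eta+P\Big(\sum_{k<n}H_k^2>\eta\Big).$$
*If $Q_x\ll Q'_x$ for all $x$ and $\sum_{k\ge0}H_k^2<\infty$ $P$-a.s., then $P\ll P'$.*

*Proof.* It suffices to prove the inequality for finite $n$. Let $P''$ be the law of the process that moves from $X_k$ according to $Q'$ as long as $\sum_{j\le k}H_j^2\le\eta$, and according to $Q$ afterwards.

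The Hellinger affinity of $P^n$ and $P''^n$ is an average of products $\prod(1-H_k^2/2)$ over the steps that use $Q'$. The average is taken under the normalized geometric means of the two transition laws. Each product is at least $1-\eta/2$, so $d(P^n,P''^n)\le\sqrt\eta$.

The measures $P''^n$ and $P'^n$ agree on the paths with $\sum_{k<n}H_k^2\le\eta$. Hence
$$d(P''^n,P'^n)\le P''\Big(\sum_{k<n}H_k^2>\eta\Big)\le P\Big(\sum_{k<n}H_k^2>\eta\Big)+\sqrt\eta,$$
which proves the inequality.

Suppose $P'(B)=0$. Every finite history with positive $P$-probability has positive $P'$-probability. Apply the inequality conditionally on the history up to time $j$, and average. This gives
$$P(B)\le2\sqrt\eta+P\Big(\sum_{k\ge j}H_k^2>\eta\Big).$$
Let $j\to\infty$, and then $\eta\to0$. ∎
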